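\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\U}{U}

\begin{document}

\title{A Gleason theorem for Lipschitz measures\\ on noncommutative $L^p$-spaces}
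\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study positively homogeneous functions on the positive cone of $L^p(\cM)$,
$1\le p<\infty$, which are additive on elements with orthogonal supports. It is an open
problem, arising from work of Watanabe and Sherman, whether such a ``measure'' must be linear
when it is continuous and the von Neumann algebra $\cM$ has no summand of type~$\mathrm I_2$.
Linearity is known when $\cM$ can be approximated by semifinite subalgebras. We prove it for
every von Neumann algebra without such a summand, provided that the measure is Lipschitz.
We also construct a measure on a factor of type~$\mathrm{III}_1$ which is continuous on a
dense $G_\delta$-set, but does not agree with any bounded linear functional on its points of
continuity. The case of measures which are everywhere continuous, with no further
regularity, is not decided here.
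\end{abstract}

\section{Introduction}

Gleason's theorem~\cite{Gl57} derives the linearity of quantum mechanical expectation values
from their additivity on orthogonal projections. Through the work of
Christensen~\cite{Ch82}, Yeadon~\cite{Ye84}, and Bunce and Wright~\cite{BW92}, it is known to
hold for all von Neumann algebras $\cM$ without a summand of type~$\mathrm I_2$. There is a
dual question, in which states and observables exchange their roles. Suppose that a number
$\rho(\varphi)$ is assigned to each normal state, and that $\rho$ respects mixtures of states
with orthogonal supports, i.e.\ of states which can be distinguished with certainty. Does
$\rho$ respect all mixtures, so that it is given by an observable?

This question was studied by Watanabe~\cite{Wa95} in connection with isometries of
noncommutative $L^p$-spaces. Sherman~\cite{Sh06} formulated it for the positive cone of
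$L^p(\cM)$, where it reads as follows. A \emph{continuous finite measure} is a continuous,
non-negative, positively homogeneous function on $L^p(\cM)_+$ which is additive on orthogonal
elements, and $\cM$ has the \emph{extension property} $\mathrm{EP}_p$ if each such function is
linear. Sherman asked which algebras have $\mathrm{EP}_p$, and suggested that the answer might
be the same as for Gleason's theorem. Extending Watanabe's results for $p=1$, he proved
$\mathrm{EP}_p$ for the \emph{approximately semifinite} algebras without a summand of
type~$\mathrm I_2$. These are the algebras which are exhausted by an increasing net of normal
conditional expectations onto semifinite subalgebras, and they include the hyperfinite ones.
The related representation theorem for orthogonally additive polynomials in~\cite{AGV19}
also assumes a trace.

All these results rest on the fact that, in the presence of a trace, the projections of
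finite trace are elements of $L^p(\cM)$. For an algebra of type~$\mathrm{III}$ this is false,
and a general factor of type~$\mathrm{III}_1$ comes with no semifinite approximation to take
its place. Our aim is a method which needs neither. The main result
(Theorem~\ref{thm:main}) is:
\begin{quote}\it
If $\cM$ is any von Neumann algebra without a summand of type~$\mathrm I_2$ and
$1\le p<\infty$, then every Lipschitz measure on $L^p(\cM)_+$ is linear.
\end{quote}
There is no countability assumption, and the measure may take values in a Banach space.
As bounded linear maps are Lipschitz, this characterizes the linear measures. It falls
short of a proof of $\mathrm{EP}_p$, where only continuity is assumed.

The proof uses the modular group in place of a trace. Gleason's theorem for $\R^3$ allows us
to differentiate a Lipschitz measure at $k$ in the directions which move the support of $k$.
For orthogonal $k$ and $k'$, we compare the two derivatives by rotating $k+\lambda k'$. An
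operator whose modular frequency is close to $-\log\lambda$ hardly moves this element, so the
difference of the derivatives is small near that frequency. Homogeneity leaves us free to
choose $\lambda$, and a summation over all frequencies shows that the difference is zero.

Our second result shows that the regularity of a measure matters more in
type~$\mathrm{III}_1$ than it does in the tracial case. On a factor of type~$\mathrm{II}_1$,
each measure agrees with a bounded linear functional at all its points of continuity. On a free
Araki--Woods factor we exhibit a measure for which this fails, although its points of
continuity are dense (Theorem~\ref{thm:example}).

We proceed as follows. Section~\ref{sec:basic} fixes notation and states the theorems which we
quote, and Section~\ref{sec:finite} recalls the case of finite algebras. In
Section~\ref{sec:der} we construct and compare the derivatives of a Lipschitz measure on a
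properly infinite algebra. Linearity is deduced in Section~\ref{sec:lin}, where the case $p=1$
needs a separate argument. Section~\ref{sec:nonlin} contains the example, and in
Section~\ref{sec:disc} we describe what remains open. Two technical lemmas, on the modular
group and on the flow of weights, are proved in the appendices.

\tableofcontents

\section{Basic concepts and notation}\label{sec:basic}

Throughout, $\cM$ is a von Neumann algebra with centre $Z(\cM)$ and unitary group $\U(\cM)$,
and $1\le p<\infty$. We use Haagerup's $L^p$-spaces (cf.~\cite{Te81}). Thus $\cN$ is the
crossed product of $\cM$ by a modular group, $\theta$ is the dual action, $\tau$ is the trace
on $\cN$ with $\tau\circ\theta_s=e^{-s}\tau$, and $L^p(\cM)$ consists of the $\tau$-measurable
operators $y$ with $\theta_s(y)=e^{-s/p}y$. We have $L^\infty(\cM)=\cM$, and $L^1(\cM)$ is
identified with $\cM_*$ through the canonical functional $\tr$. The support of
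$k\in L^p(\cM)_+$ is denoted by $s(k)\in\cM$, and $k\perp k'$ means $s(k)s(k')=0$. Imaginary
powers of $k$ are taken on its support. Apart from H\"older's inequality, we use these facts.
\begin{description}
\item[\rm(L1)] If $k\in L^p(\cM)_+$, then $\cM k$ is dense in $L^p(\cM)s(k)$, and
$\|x_ik\|_p\to0$ for each bounded net $(x_i)$ in $\cM$ which tends strongly to $0$
(cf.~\cite[Lemmas~1.2,~1.3]{JS05}).
\item[\rm(L2)] If $k\perp k'$, then $\|k+k'\|_p^p=\|k\|_p^p+\|k'\|_p^p$.
\item[\rm(L3)] For $1\le r<\infty$, the map $k\mapsto k^{p/r}$ is a homeomorphism of
$L^p(\cM)_+$ onto $L^r(\cM)_+$ (cf.~\cite{Ra02}).
\end{description}

\begin{defn}
Let $X$ be a real Banach space. A map $\rho\colon L^p(\cM)_+\to X$ is a \emph{measure} if
\begin{description}
\item[\rm(M1)] $\rho(\lambda k)=\lambda\rho(k)$ for all $\lambda\ge0$,
\item[\rm(M2)] $\rho(k+k')=\rho(k)+\rho(k')$ whenever $k\perp k'$,
\item[\rm(M3)] $\|\rho(k)\|\le C\|k\|_p$ for some constant $C$.
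\end{description}
It is \emph{Lipschitz} if $\|\rho(k)-\rho(k')\|\le L\|k-k'\|_p$ for some $L$ and all $k,k'$. It
is \emph{linear} if it extends to a bounded real linear map on the selfadjoint part
$L^p(\cM)_{\rm sa}$. When $X$ is not mentioned, $X=\R$.
\end{defn}

\begin{rem}\label{rem:basic}
(a) Conditions (M2) and (M3) imply additivity on convergent orthogonal series, and (M3) follows
from (M1) and continuity at $0$. So the continuous finite measures of~\cite{Sh06} are the
continuous non-negative measures.

(b) A measure is linear if and only if it is additive on $L^p(\cM)_+$. Indeed, an additive
measure extends to a real linear map on $L^p(\cM)_{\rm sa}$, which is bounded because
$\|y_\pm\|_p\le\|y\|_p$. By the Hahn--Banach theorem, additivity can be tested after composing
with functionals on $X$.
\end{rem}

For $k\in L^1(\cM)_+$, the spectral projection $1_{(1,\infty)}(k)\in\cN$ has trace $\tr(k)$.
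We may therefore define
\[
\hat k\in Z(\cN)_*,\qquad \hat k(z):=\tau\big(1_{(1,\infty)}(k)\,z\big).
\]
The following known results will be used.

\begin{thm}\label{thm:known}
\begin{description}
\item[\rm(i)] {\rm(Gleason~\cite{Gl57})} If a continuous real function on the unit sphere of
$\R^3$ has the same sum over every orthonormal basis, then it is the restriction of a
quadratic form.
\item[\rm(ii)] {\rm(Bunce--Wright~\cite{BW92})} If $\cM$ has no summand of type~$\mathrm I_2$,
then each bounded real function on its projections which is additive on orthogonal pairs
extends to a bounded linear functional on $\cM$.
\item[\rm(iii)] {\rm(Sinclair~\cite{Si70}, Kadison~\cite{Ka66}, Sakai~\cite{Sa66})} A bounded
linear map $\delta\colon\cM\to\cM$ with $\delta(a^2)=\delta(a)a+a\delta(a)$ for all $a$ is an
inner derivation.
\item[\rm(iv)] {\rm(Haagerup--St{\o}rmer~\cite{HS90})} For all $k,k'\in L^1(\cM)_+$ we have
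$\inf_{u\in\U(\cM)}\|uku^*-k'\|_1=\|\hat k-\hat k'\|$.
\item[\rm(v)] {\rm(Connes--St{\o}rmer~\cite{CS78})} On a factor of type~$\mathrm{III}_1$ with
separable predual, the unitary orbit of any normal state is norm dense in the normal states.
\end{description}
\end{thm}

\section{Measures on finite algebras}\label{sec:finite}

The argument of this section is essentially that of Watanabe and Sherman (cf.~\cite{Sh06}). We
include it because we need it for signed measures.

\begin{prop}\label{prop:finite}
Assume that $\cM$ has a faithful normal tracial state and no summand of type~$\mathrm I_2$.
For each measure $\rho$ on $L^p(\cM)_+$ there is a bounded linear functional which agrees with
$\rho$ at every point of continuity of $\rho$.
\end{prop}

\begin{proof}
Let $h\in L^1(\cM)_+$ be the density of the trace, which commutes with $\cM$. By
Theorem~\ref{thm:known}(ii) there is a bounded linear functional $\mu$ on $\cM$ with
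$\mu(e)=\rho(eh^{1/p})$ for all projections $e$. If $a\in\cM_+$ has finite spectrum, then (M1)
and (M2) give $\mu(a)=\rho(ah^{1/p})$, so that $|\mu(a)|\le C\|ah^{1/p}\|_p$. This estimate
passes to all $a\in\cM_+$, and with $2C$ in place of $C$ to all selfadjoint $a$. Hence
$ah^{1/p}\mapsto\mu(a)$ extends to a bounded functional on $L^p(\cM)_{\rm sa}$. It agrees with
$\rho$ on a dense subset of $L^p(\cM)_+$, and so wherever $\rho$ is continuous.
\end{proof}

\begin{ex}\label{ex:I2}
(Type $\mathrm I_2$ has to be excluded.) Write a positive $2\times2$-matrix in terms of the
Pauli matrices as $k=t\1+r_1\sigma_1+r_2\sigma_2+r_3\sigma_3$ with $|r|\le t$, and put
$\rho_2(k):=t+r_3^3/|r|^2$, the last term being $0$ if $r=0$. This function is homogeneous and
Lipschitz, but not additive. It satisfies (M2), because orthogonal matrices have collinear
vectors $r$, and $r_3^3/|r|^2$ is linear on each line through $0$. If $\cM$ has a summand
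$L^\infty(Y,\nu)\otimes M_2(\C)$ and $0<\nu(E)<\infty$, then
$k\mapsto\int_E\rho_2(k(y))\,d\nu(y)$ is a Lipschitz measure on $L^p(\cM)_+$ which is not linear.
\end{ex}

\section{Lipschitz measures -- derivatives}\label{sec:der}

In this section $\cM$ is properly infinite, and $\rho$ is a measure on $L^p(\cM)_+$ with
Lipschitz constant $L$. Choose orthogonal projections $f_j$, each equivalent to $\1$, with
$\sum_{j=1}^\infty f_j=\1$, and set
\[
q_n:=f_1+\dots+f_n,\qquad \cF:=\bigcup_{n}q_n\cM q_n,\qquad
L^p_0:=\bigcup_n q_nL^p(\cM)_+\,q_n .
\]
For a projection $e\in\cF$ let $\cI(e):=\{a\in\cF\mid a^*a=e\}$. Since $q_n$ is equivalent to
$q_{2n}-q_n$, there is always a $c\in\cI(e)$ whose range is orthogonal to the ranges of
finitely many given elements of $\cF$. We use this without further comment.

\begin{lem}\label{lem:circle}
Let $k\in L^p_0$ and $e=s(k)$, let $a,b\in\cI(e)$ with $a^*b=0$, and put
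$v_t:=a\cos t+b\sin t$. Then
\begin{equation}\label{eq:circle}
\rho(v_tkv_t^*)=\rho(aka^*)\cos^2t+\rho(bkb^*)\sin^2t+\beta_k(a,b)\sin2t,
\end{equation}
where $2\beta_k(a,b):=\rho\big((a+b)k(a+b)^*\big)-\rho(aka^*)-\rho(bkb^*)$.
\end{lem}

\begin{proof}
Choose $c\in\cI(e)$ with $c^*a=c^*b=0$. For $z\in\R^3$ put $w_z:=z_1a+z_2b+z_3c$, so that
$w_z^*w_{z'}=\la z,z'\ra e$. As $z$ runs through an orthonormal basis, the three elements
$w_zkw_z^*$ are mutually orthogonal, and their sum is $aka^*+bkb^*+ckc^*$. By (M2) and
Theorem~\ref{thm:known}(i), the function $z\mapsto\rho(w_zkw_z^*)$ agrees with a quadratic form
on the unit sphere, and by (M1) it does so on $\R^3$. Now take $z=(\cos t,\sin t,0)$.
\end{proof}

This gives derivatives of $\rho$ along certain circles. The Lipschitz condition forces them to
depend linearly on the direction.

\begin{prop}\label{prop:der}
Let $k\in L^p_0$ and $e=s(k)$. There is a real linear functional $D_k\colon(\1-e)L^p(\cM)e\to\R$
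of norm at most $L$ with the following property. If $x\in(\1-e)\cF e$, and $t\mapsto k_t$ is a
curve in $L^p(\cM)_+$ with $k_t=k+t(xk+kx^*)+o(t)$, then
\[
\rho(k_t)=\rho(k)+2t\,D_k(xk)+o(t).
\]
\end{prop}

\begin{proof}
The set $\cI':=\{b\in\cI(e)\mid eb=0\}$ spans $(\1-e)\cF e$ over $\R$. Indeed, if
$x\in(\1-e)\cF e$ is a contraction and $c\in\cI'$ satisfies $c^*x=0$, then $x$ is the mean of the
two elements $x\pm c(e-x^*x)^{1/2}$ of $\cI'$.

So let $x=\sum_{j=1}^nr_jb_j$ with $r_j\in\R$ and $b_j\in\cI'$. Define unitaries in $\1+\cF$ by
\[
w_0(t):=\1,\qquad w_j(t):=w_{j-1}(t)\exp\big(tr_j(b_j-b_j^*)\big).
\]
Since $\exp(s(b-b^*))e=e\cos s+b\sin s$ for $b\in\cI'$, we have
\[
w_j(t)e=w_{j-1}(t)e\,\cos(tr_j)+w_{j-1}(t)b_j\,\sin(tr_j).
\]
Apply \eqref{eq:circle} with $a=w_{j-1}(t)e$ and $b=w_{j-1}(t)b_j$. As $\beta_k$ is norm
continuous and $\|w_{j-1}(t)-\1\|\to0$, we obtain
\[
\rho\big(w_j(t)kw_j(t)^*\big)-\rho\big(w_{j-1}(t)kw_{j-1}(t)^*\big)=2tr_j\,\beta_k(e,b_j)+o(t).
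\]
Summation over $j$ yields
\begin{equation}\label{eq:special}
\rho\big(w_n(t)kw_n(t)^*\big)=\rho(k)+2t\sum_{j}r_j\beta_k(e,b_j)+o(t).
\end{equation}
On the other hand $w_n(t)kw_n(t)^*=k+t(xk+kx^*)+O(t^2)$, because $x^*k=0$. The Lipschitz
condition therefore gives
\[
\Big|\sum_jr_j\beta_k(e,b_j)\Big|\le\tfrac12L\,\|xk+kx^*\|_p\le L\,\|xk\|_p .
\]
It follows that $D_k(xk):=\sum_jr_j\beta_k(e,b_j)$ is a well defined real linear functional of norm
at most $L$. By (L1) it extends to $(\1-e)L^p(\cM)e$. Finally, $k_t$ differs from
$w_n(t)kw_n(t)^*$ by $o(t)$, so the assertion follows from \eqref{eq:special} and the Lipschitz
condition.
\end{proof}

If $\rho$ is linear, then $D_k$ depends on $k$ only through its support. The next proposition,
which is the central step, establishes a statement of this kind for our $\rho$.

\begin{prop}\label{prop:compare}
Let $k,k'\in L^p_0$ be orthogonal, with supports $e$ and $e'$. Then
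\[
D_k(y)=D_{k'}(y^*)\qquad\text{for all}\quad y\in e'L^p(\cM)e .
\]
\end{prop}

\begin{proof}
Let $x\in e'\cM e$ and $\lambda>0$, and put $u_t:=\exp(t(x-x^*))$ and
$y_\lambda:=xk-\lambda k'x$. Then
\[
u_tku_t^*=k+t(xk+kx^*)+O(t^2),\qquad u_tk'u_t^*=k'-t(x^*k'+k'x)+O(t^2).
\]
By (M1), (M2) and Proposition~\ref{prop:der}, the function
\[
t\mapsto\rho\big(u_t(k+\lambda k')u_t^*\big)=\rho(u_tku_t^*)+\lambda\rho(u_tk'u_t^*)
\]
has the derivative $2D_k(xk)-2\lambda D_{k'}(x^*k')$ at $t=0$. The curve
$u_t(k+\lambda k')u_t^*$ has the derivative $y_\lambda+y_\lambda^*$ there, and hence
\[
\big|D_k(xk)-\lambda D_{k'}(x^*k')\big|\le L\,\|y_\lambda\|_p .
\]
Put $m(y):=D_k(y)-D_{k'}(y^*)$. Since $(xk)^*=\lambda x^*k'+y_\lambda^*$, we conclude that
\[
|m(xk)|\le2L\,\|xk-\lambda k'x\|_p\qquad\text{for all}\quad x\in e'\cM e,\ \lambda>0 .
\]
By Lemma~\ref{lem:modular} this implies $m=0$.
\end{proof}

\begin{cor}\label{cor:cocycle}
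Let $e\in\cF$ be a projection and $v\in\cI(e)$. Then $k\mapsto\rho(vkv^*)-\rho(k)$ is additive
on $eL^p(\cM)_+e$.
\end{cor}

\begin{proof}
Let $k_1,k_2\in eL^p(\cM)_+e$. Replacing $v$ by $v\,s(k_1+k_2)$, we may assume that
$e=s(k_1+k_2)$. By continuity we may replace $k_i$ by $k_i+\eps(k_1+k_2)$, so that both
elements have support $e$.

Suppose first that $ev=0$. Then $a:=(v+e)/\sqrt2$ and $b:=(v-e)/\sqrt2$ lie in $\cI(e)$, and
$a^*b=0$. Let $k\in L^p_0$ have support $e$. Evaluating \eqref{eq:circle} at $t=\pm\pi/4$ gives
$\rho(vkv^*)-\rho(k)=2\beta_k(a,b)$. Differentiating \eqref{eq:circle} at $t=0$, and using
Proposition~\ref{prop:der} at the point $aka^*$ with $x=ba^*$, gives
$\beta_k(a,b)=D_{aka^*}(bka^*)$. Thus by Proposition~\ref{prop:compare},
\[
\rho(vkv^*)-\rho(k)=2D_{aka^*}(bka^*)=2D_{bk_1b^*}(akb^*).
\]
The last expression is additive in $k$, and we apply it to $k_1$, $k_2$ and $k_1+k_2$.

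In general, choose $w\in\cI(e)$ with $ew=0$ and $v^*w=0$. The first case applies to $w$ and to
$wv^*$. It shows that $\rho(wkw^*)-\rho(k)$ and $\rho(wkw^*)-\rho(vkv^*)$ are additive in $k$,
hence so is their difference.
\end{proof}

\section{Lipschitz measures -- linearity}\label{sec:lin}

For $p>1$, Corollary~\ref{cor:cocycle} will lead directly to additivity. For $p=1$ it says
nothing about measures which are unitarily invariant, and we first separate these off.

\begin{prop}\label{prop:inner}
Assume the setting of Section~\ref{sec:der} with $p=1$, and let $\cP:=q_n\cM q_n$. There is a
selfadjoint $d\in\cP$ such that the measure $\rho_0(k):=\rho(k)-\tr(dk)$ on $L^1(\cP)_+$
satisfies $\rho_0(uku^*)=\rho_0(k)$ for all $u\in\U(\cP)$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:cocycle} and Remark~\ref{rem:basic}(b), for each $u\in\U(\cP)$ there is a
unique selfadjoint $d_u\in\cP$ with
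\[
\rho(uku^*)-\rho(k)=\tr(d_uk)\qquad\text{for}\quad k\in L^1(\cP)_+ .
\]
These elements satisfy $d_{uv}=v^*d_uv+d_v$ and $\|d_u-d_v\|\le2L\|u-v\|$. Therefore
\[
u\mapsto\begin{pmatrix}u&ud_u\\0&u\end{pmatrix}
\]
is a norm continuous homomorphism into the invertible group of $M_2(\cP)$. Norm continuous
one-parameter groups are differentiable, so for selfadjoint $a\in\cP$ the norm limit
\[
\delta(a):=\lim_{t\to0}t^{-1}d_{\exp(ita)}
\]
exists, and $\|\delta(a)\|\le2L\|a\|$. The map $\delta$ is real linear, by the two properties of
$d_u$ above and the relation $e^{ita}e^{itb}=e^{it(a+b)}+O(t^2)$.

Let $e\in\cP$ be a projection and $e^\perp:=q_n-e$. Conjugation by $\exp(ite)$ fixes each $k$
which is supported in $e$ or in $e^\perp$. Hence $e\delta(e)e=0=e^\perp\delta(e)e^\perp$, i.e.\
$\delta(e)=\delta(e)e+e\delta(e)$. Applying this to orthogonal projections $e,f$ and to their sum,
we find
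\[
\delta(e)f+f\delta(e)+\delta(f)e+e\delta(f)=0 .
\]
It follows that $\delta(a^2)=\delta(a)a+a\delta(a)$ for selfadjoint $a$ with finite spectrum, and by
continuity for all selfadjoint $a$. By polarization, the complex linear extension of $\delta$
satisfies this identity on all of $\cP$. As it preserves adjoints, Theorem~\ref{thm:known}(iii)
provides a selfadjoint $d\in\cP$ with $\delta(a)=i[d,a]$. Then
\[
\frac{d}{dt}\Big|_{t=0}\rho_0\big(e^{ita}ke^{-ita}\big)=\tr\big(i[d,a]k\big)-\tr\big(d\,i[a,k]\big)=0 .
\]
This holds for every $k$, so $\rho_0(e^{ita}ke^{-ita})$ is constant in $t$. Each unitary of $\cP$ is
of the form $e^{ia}$, and the claim follows.
\end{proof}

\begin{thm}\label{thm:main}{\rm(Linearity Theorem)}
For a von Neumann algebra $\cM$ and $1\le p<\infty$, the following are equivalent:
\begin{description}
\item[\rm(i)] $\cM$ has no summand of type~$\mathrm I_2$.
\item[\rm(ii)] Every real valued Lipschitz measure on $L^p(\cM)_+$ is linear.
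\item[\rm(iii)] Every Lipschitz measure on $L^p(\cM)_+$ with values in a real Banach space is linear.
\end{description}
\end{thm}

\begin{proof}
The equivalence of (ii) and (iii) follows from Remark~\ref{rem:basic}(b), and
(ii)~$\Rightarrow$~(i) from Example~\ref{ex:I2}.

(i) $\Rightarrow$ (ii): Let $\rho$ have Lipschitz constant $L$. We must show that
\[
c(k_1,k_2):=\rho(k_1+k_2)-\rho(k_1)-\rho(k_2)
\]
vanishes. By (M2) we may treat the finite and the properly infinite summand of $\cM$ separately.
If $\cM$ is finite, let $z$ be the central support of $s(k_1+k_2)$. The centre of $z\cM$ is
$\sigma$-finite, so $z\cM$ has a faithful normal tracial state (unless it is zero), and
Proposition~\ref{prop:finite} applies.

Now let $\cM$ be properly infinite. Since $q_nkq_n\to k$ in $L^p(\cM)$, we may assume that
$k_1$ and $k_2$ are supported in some $q_n$.

If $p>1$, choose $v_1,\dots,v_N\in\cI(q_n)$ with mutually orthogonal ranges.
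Corollary~\ref{cor:cocycle} says that $c(v_jk_1v_j^*,v_jk_2v_j^*)=c(k_1,k_2)$. By (M2) and (L2),
\[
N\,|c(k_1,k_2)|=\Big|c\Big(\sum_jv_jk_1v_j^*,\ \sum_jv_jk_2v_j^*\Big)\Big|
\le2L\,N^{1/p}\big(\|k_1\|_p+\|k_2\|_p\big).
\]
Letting $N\to\infty$ we get $c(k_1,k_2)=0$.

If $p=1$, then by Proposition~\ref{prop:inner} the restriction of $\rho$ to $L^1(q_n\cM q_n)_+$ is
the sum of a linear measure and a unitarily invariant Lipschitz measure. As $q_n\cM q_n$ is properly
infinite, the second summand is additive by Lemma~\ref{lem:invariant}.
\end{proof}

\begin{cor}
A von Neumann algebra without a summand of type~$\mathrm I_2$ has $\mathrm{EP}_p$ if and only if
all continuous finite measures on $L^p(\cM)_+$ are Lipschitz.
\end{cor}

\section{Non-linear measures}\label{sec:nonlin}

We now show that Proposition~\ref{prop:finite} does not extend to factors of
type~$\mathrm{III}_1$.

Let $\cM$ be the free Araki--Woods factor of the translation group on the real Hilbert space
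$L^2(\R,\R)$. We need the following facts, which are due to Shlyakhtenko~\cite{Sl97}. There is a
separable complex Hilbert space $\cK$ with a unitary group $(U_t)$ which tends weakly to $0$ as
$|t|\to\infty$, and a real subspace $\cK_\R\subset\cK$ which is invariant under this group. Let $\cH$
be the full Fock space over $\cK$, with vacuum $\Omega$ and with left and right creation operators
$l(\xi)$ and $r(\xi)$. Then $\cM=\cA''$, where $\cA$ is the unital $C^*$-algebra generated by the
operators $l(\xi)+l(\xi)^*$, $\xi\in\cK_\R$. It is a factor of type~$\mathrm{III}_1$ for which $\Omega$
is cyclic and separating. The modular group $\Delta^{it}$ is the second quantization of $U_t$, and
the modular conjugation carries each generator of $\cA$ to an operator $r(\xi')+r(\xi')^*$ with
$\xi'\in\cK$.

\begin{thm}\label{thm:example}
For this factor $\cM$ and each $1\le p<\infty$ there is a non-negative measure $\rho$ on
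$L^p(\cM)_+$ such that
\begin{description}
\item[\rm(i)] the points of continuity of $\rho$ form a dense $G_\delta$-subset of $L^p(\cM)_+$;
\item[\rm(ii)] no bounded linear functional agrees with $\rho$ on this set.
\end{description}
\end{thm}

To construct $\rho$, let $h\in L^1(\cM)_+$ be the density of the vacuum state, and identify $\cH$
with $L^2(\cM)$ so that $a\Omega=ah^{1/2}$. Then $\Delta^{it}\eta=h^{it}\eta h^{-it}$. For $a\in\cM$
let $R_t(a)$ denote right multiplication by $h^{it}ah^{-it}$ on $\cH$, so that
$R_t(a)=\Delta^{it}R_0(a)\Delta^{-it}$. Fix a unit vector $\kappa\in\cK$ and put $A:=l(\kappa)^*$.
This operator commutes with $r(\xi)^*$, and $[A,r(\xi)]$ is $\la\xi,\kappa\ra$ times the projection
onto $\C\Omega$. As $U_t\to0$ weakly, we obtain, first for the generators and then in general,
\begin{equation}\label{eq:asym}
\lim_{|t|\to\infty}\big\|[A,R_t(a)]\big\|=0\qquad\text{for all}\quad a\in\cA .
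\end{equation}

Let $\frac1p+\frac1q=1$, where $h^{1/2q}:=\1$ if $p=1$. For $k\in L^p(\cM)_+$ let
$u_t(k):=k^{ipt}h^{-it}\in\cM$ be the Connes cocycle of $k^p$ with respect to $h$. It satisfies
$u_t(k)u_t(k)^*=s(k)$. Fix a translation invariant mean $\mathfrak m_t$ on the bounded continuous
functions of $t\in\R$, and note that it annihilates $C_0(\R)$. For $\zeta\in L^{2q}(\cM)$ define
\[
\rho_\zeta(k):=\mathfrak m_t\,\big\|A\big(\zeta\,k^{1/2}u_t(k)\big)\big\|^2 .
\]
The function $\zeta\mapsto\rho_\zeta(k)^{1/2}$ is a seminorm, and H\"older's inequality gives
\begin{equation}\label{eq:bound}
0\le\rho_\zeta(k)\le\|\zeta\|_{2q}^2\,\|k\|_p .
\end{equation}

\begin{lem}\label{lem:rho}
Let $\zeta\in L^{2q}(\cM)$ and $k_0:=h^{1/p}$. Then the following assertions hold:
\begin{description}
\item[\rm(i)] $\rho_\zeta$ is a measure.
\item[\rm(ii)] $\rho_\zeta(vkv^*)=\rho_{\zeta v}(k)$ for all $v\in\U(\cA)$.
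\item[\rm(iii)] If $\zeta$ is in the norm closure of $\cA h^{1/2q}$, then $\rho_\zeta$ is continuous
at $k_0$.
\end{description}
\end{lem}

\begin{proof}
(i) We have (M3) by \eqref{eq:bound}, and (M1) because $u_t(\lambda k)=\lambda^{ipt}u_t(k)$ for
$\lambda>0$. Let $k_1\perp k_2$ and $\eta_j(t):=\zeta k_j^{1/2}u_t(k_j)$. The corresponding vector for
$k_1+k_2$ is $\eta_1(t)+\eta_2(t)$, so for (M2) it is enough to show that
$\la A\eta_1(t),A\eta_2(t)\ra\to0$ as $|t|\to\infty$.

Given $\eps>0$, approximate $s(k_1)$ by Kaplansky's density theorem. By (L1) we find a selfadjoint
contraction $a\in\cA$ with $\|k_1^{1/2}(\1-a)\|_{2p}<\eps$ and $\|k_2^{1/2}a\|_{2p}<\eps$. For
$b\in\cM$ we have $R_t(b)\eta_j(t)=\zeta\,k_j^{ipt}(k_j^{1/2}b)\,h^{-it}$, and therefore
\[
\|\eta_1(t)-R_t(a)\eta_1(t)\|\le\eps\|\zeta\|_{2q},\qquad\|R_t(a)\eta_2(t)\|\le\eps\|\zeta\|_{2q}
\]
for all $t$. As $R_t(a)$ is selfadjoint, \eqref{eq:asym} now gives
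\begin{align*}
\la A\eta_1(t),A\eta_2(t)\ra&=\la AR_t(a)\eta_1(t),A\eta_2(t)\ra+O(\eps)\\
&=\la A\eta_1(t),AR_t(a)\eta_2(t)\ra+O(\eps)+o(1)=O(\eps)+o(1),
\end{align*}
where the constants in $O(\eps)$ depend only on $\zeta$, $k_1$ and $k_2$.

(ii) We have $\zeta(vkv^*)^{1/2}u_t(vkv^*)=R_t(v^*)\big(\zeta v\,k^{1/2}u_t(k)\big)$. As $R_t(v^*)$ is
unitary, the claim follows from \eqref{eq:asym}.

(iii) By \eqref{eq:bound} and the seminorm property we may assume that $\zeta=ah^{1/2q}$ with
$a\in\cA$. Put $\eta_t:=h^{1/2q}k^{1/2}u_t(k)$, and define a positive functional on $\cB(\cH)$ by
$\omega_k(Y):=\mathfrak m_t\la Y\eta_t,\eta_t\ra$. Then $\rho_\zeta(k)=\omega_k(a^*A^*Aa)$, and
$\omega_{k_0}$ is the vector state of $\Omega$. So it suffices to show that
$\omega_k(Y)\to\la Y\Omega,\Omega\ra$ as $k\to k_0$, for each $Y$ in the $C^*$-algebra generated by
the $l(\xi)$. For $Y=\1$ this follows from (L3), since $\omega_k(\1)=\|h^{1/2q}k^{1/2}\|_2^2$.

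Fix $s\in\R$, and let $\Delta_k$ be the relative modular operator of $k^p$ with respect to $h$. By (L3)
we have $\Delta_k^{1/2}\Omega=k^{p/2}\to\Omega$ as $k\to k_0$. The spectral measure of $\Delta_k$ in
$\Omega$ thus concentrates at $1$, and $u_s(k)\Omega=\Delta_k^{is}\Omega\to\Omega$. Hence the
contractions $u_s(k)$ tend strongly to $\1$, and so do their adjoints. From
$\Delta^{is}\eta_t=h^{1/2q}u_s(k)^*k^{1/2}u_{t+s}(k)$, (L1) and (L3) we get
\[
\sup_{t\in\R}\|\Delta^{is}\eta_t-\eta_{t+s}\|\le\big\|(u_s(k)^*-\1)k^{1/2}\big\|_{2p}\to0 .
\]
By the invariance of the mean, $\omega_k(\Delta^{-is}Y\Delta^{is})-\omega_k(Y)\to0$ for each
$Y\in\cB(\cH)$.

Let $\xi\in\cK$ be a unit vector and $N\in\N$. Choose $s_1,\dots,s_N$ so far apart that the Gram
matrix of the vectors $\xi_j:=U_{-s_j}\xi$ has norm at most $2$. Then
$\|\sum_jl(\xi_j)l(\xi_j)^*\|\le2$, and the preceding paragraph shows that
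\[
\limsup_{k\to k_0}\ \omega_k\big(l(\xi)l(\xi)^*\big)\le2/N .
\]
Thus $\omega_k(l(\xi)l(\xi)^*)\to0$. By the Cauchy--Schwarz inequality, $\omega_k$ tends to $0$ on
every product which begins with a creation operator or ends with an annihilation operator. Such
products have vacuum expectation $0$. Together with $\1$ they span a dense subspace of the
$C^*$-algebra in question, because $l(\xi)^*l(\xi')$ is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\rho:=\rho_{h^{1/2q}}$ and $v\in\U(\cA)$. The element $h^{1/2q}v$ is in the closure of
$\cA h^{1/2q}$. This is trivial for $p=1$, and for $p>1$ the closure is $L^{2q}(\cM)$ by (L1). By
Lemma~\ref{lem:rho}, $\rho$ is a measure which is continuous at $vk_0v^*$, and
\begin{equation}\label{eq:value}
\rho(vk_0v^*)=\big\|A\big(h^{1/2q}vh^{1/2p}\big)\big\|^2 .
\end{equation}

(i) As $\U(\cA)$ is strongly dense in $\U(\cM)$, Theorem~\ref{thm:known}(v) and (L3) show that the
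positive multiples of the elements $vk_0v^*$ are dense in $L^p(\cM)_+$. They are points of continuity
by (M1), and the points of continuity of any real function form a $G_\delta$-set.

(ii) Suppose that $d\in L^q(\cM)$ satisfies $\rho(k)=\tr(dk)$ at all points of continuity. These are
dense and $\rho\ge0$, so $d\ge0$. Moreover $\tr(dk_0)=\|A\Omega\|^2=0$ and $s(k_0)=\1$, so $d=0$. By
\eqref{eq:value}, $A$ then annihilates all the vectors $h^{1/2q}vh^{1/2p}$ with $v\in\U(\cA)$. They span
a dense subspace of $\cH$, which contradicts $A\ne0$.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} gives the dual form of Gleason's theorem on all von Neumann algebras for
Lipschitz measures. Theorem~\ref{thm:example} shows that it fails, even on the points of continuity,
if continuity is only required on a residual set. The property $\mathrm{EP}_p$ lies between the two.
We do not claim that the measure of Section~\ref{sec:nonlin} is continuous everywhere, and we have
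neither proved nor disproved $\mathrm{EP}_p$ for a general factor of type~$\mathrm{III}_1$.

The example does restrict the possible approaches. In Proposition~\ref{prop:finite} one obtains a
linear functional from (M1)--(M3) alone, and continuity only serves to pass from a dense set to the
whole cone. By Theorem~\ref{thm:example}, no argument of this form can work for all von Neumann
algebras. The factor of Section~\ref{sec:nonlin} is therefore a natural test case for $\mathrm{EP}_p$.
It would also be useful to know which moduli of continuity can replace the Lipschitz condition in
Theorem~\ref{thm:main}.

\section*{Appendix}
\appendix

\section{Functionals which are small at every modular frequency}

The following lemma is akin to the classical fact that the ranges of the operators $T-\lambda$,
$\lambda\in\C$, intersect trivially when $T$ is normal (cf.~\cite{Pu71}). The proof uses the
spectral cut-offs of Arveson~\cite{Ar74}.

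\begin{lem}\label{lem:modular}
Let $k,k'\in L^p(\cM)_+$ be orthogonal, with supports $e$ and $e'$. Let $m$ be a bounded real linear
functional on $e'L^p(\cM)e$, and assume that there is a constant $C$ with
\begin{equation}\label{eq:small}
|m(xk)|\le C\,\|xk-\lambda k'x\|_p\qquad\text{for all}\quad x\in e'\cM e,\ \lambda>0 .
\end{equation}
Then $m=0$.
\end{lem}

\begin{proof}
We first observe that for each $\eps>0$ there is a constant $C_\eps$ with
\begin{equation}\label{eq:eps}
\|zk\|_p\le\eps\|z\|+C_\eps\|zk^{p/2}\|_2\qquad\text{for all}\quad z\in\cM e .
\end{equation}
Otherwise there are $z_n\in\cM e$ of norm one with $\|z_nk\|_p\ge\eps$ and $z_nk^{p/2}\to0$. As
$k^{p/2}\cM$ is dense in $eL^2(\cM)$, they tend strongly to $0$, contrary to (L1).

For $x\in e'\cM e$ put $\sigma_t(x):=(k')^{it}xk^{-it}\in e'\cM e$. Up to a rescaling of $t$, this is
a restriction of the modular group of $(k+k')^p$ on $(e+e')\cM(e+e')$. For $f\in C_c^\infty(\R)$ write
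$f(s)=\int\check f(t)e^{ist}\,dt$, and define the $\sigma$-weak integral
\[
x_f:=\int_\R\check f(t)\,\sigma_t(x)\,dt .
\]
Then $(x_f)_g=x_{fg}$ and $\|x_f\|\le\|\check f\|_1\|x\|$. The element $x_f$ is entire for $\sigma$,
with $\sigma_{-i}(x_f)=x_{f\cdot\exp}$. For entire elements $y$ one has $k'y=\sigma_{-i}(y)k$
(cf.~\cite[Sect.~1]{JX03}), so that
\begin{equation}\label{eq:exp}
k'x_f=x_{f\cdot\exp}\,k .
\end{equation}
Moreover, $xk^{p/2}\mapsto\sigma_t(x)k^{p/2}$ extends to a continuous unitary group on $e'L^2(\cM)e$.
Hence there is a finite measure $\nu_x$ on $\R$ with
\begin{equation}\label{eq:spec}
\|x_fk^{p/2}\|_2^2=\int_\R|f|^2\,d\nu_x\qquad\text{for all}\quad f\in C_c^\infty(\R).
\end{equation}
By \eqref{eq:eps} and \eqref{eq:spec}, we have $x_{f(\cdot/n)}k\to xk$ if $f(0)=1$. In view of (L1), it
is therefore enough to prove $m(xk)=0$ when $x=y_g$, where $y\in e'\cM e$ and $g\in C_c^\infty(\R)$ is
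supported in $[-R,R]$ for some $R\in\N$.

Choose $\chi\in C_c^\infty(\R)$ with support in $(-1,1)$ and $\sum_{j\in\Z}\chi(s-j)=1$. For $n\in\N$
and $|j|\le nR$ put
\[
f_j(s):=\chi(ns-j),\qquad g_j(s):=\big(1-e^{s-j/n}\big)f_j(s).
\]
There are at most $3nR$ such indices, and $x=\sum_jx_{f_j}$. Applying \eqref{eq:small} to $x_{f_j}$
with $\lambda=e^{-j/n}$, and using \eqref{eq:exp}, we obtain
\[
|m(xk)|\le\sum_j|m(x_{f_j}k)|\le C\sum_j\|x_{g_j}k\|_p .
\]
Now $g_j(s)=\frac1n\chi_n(ns-j)$ with $\chi_n(s):=n(1-e^{s/n})\chi(s)$. The $\chi_n$ are supported in
$(-1,1)$, and they and their first two derivatives are bounded uniformly in $n$. The norm
$\|\check f\|_1$ is unchanged by translations and dilations of $f$. Thus there is a constant $C_1$,
independent of $n$ and $j$, with
\[
\|g_j\|_\infty\le\|\check g_j\|_1\le C_1/n .
\]
At each point at most two of the $g_j$ are non-zero, so \eqref{eq:spec} gives
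\[
\sum_j\|x_{g_j}k^{p/2}\|_2^2\le2C_1^2\,\nu_x(\R)/n^2 .
\]
By \eqref{eq:eps} and the Cauchy--Schwarz inequality,
\[
\sum_j\|x_{g_j}k\|_p\le3RC_1\|x\|\,\eps+C_\eps C_1\sqrt{6R\,\nu_x(\R)/n}.
\]
We let $n\to\infty$ and then $\eps\to0$, and conclude that $m(xk)=0$.
\end{proof}

\section{Unitarily invariant measures}

The weights $1/j$ in the next proof are those of the embezzling states of van Dam and
Hayden~\cite{DH03}.

\begin{lem}\label{lem:invariant}
Let $\cM$ be properly infinite, and let $\rho$ be a Lipschitz measure on $L^1(\cM)_+$ with
$\rho(uku^*)=\rho(k)$ for all $u\in\U(\cM)$. Then $\rho$ is additive.
\end{lem}

\begin{proof}
If $L$ is a Lipschitz constant for $\rho$, then Theorem~\ref{thm:known}(iv) gives
\begin{equation}\label{eq:HS}
|\rho(k)-\rho(k')|\le L\,\|\hat k-\hat k'\|\qquad\text{for}\quad k,k'\in L^1(\cM)_+ .
\end{equation}
By its definition, the map $k\mapsto\hat k$ is additive on orthogonal elements, and satisfies
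\[
\widehat{wkw^*}=\hat k,\qquad\widehat{e^{-s}k}=e^{-s}\,\hat k\circ\theta_{-s},\qquad\hat k(z)=\tr(kz)
\]
for isometries $w\in\cM$, $s\in\R$ and $z\in Z(\cM)$. In particular $\rho(wkw^*)=\rho(k)$.

Choose isometries $w_1,w_2,\ldots$ in $\cM$ with mutually orthogonal ranges. Given
$k_1,k_2\in L^1(\cM)_+$, put
\[
k:=k_1+k_2,\qquad k':=w_1k_1w_1^*+w_2k_2w_2^*,\qquad\psi:=\hat k-\hat k' .
\]
As $\rho(k')=\rho(k_1)+\rho(k_2)$, we have to show that $\rho(k)=\rho(k')$. Let
$H_n:=\sum_{j=1}^n1/j$. Applying \eqref{eq:HS} to $\sum_{j=1}^n\frac1jw_jkw_j^*$ and
$\sum_{j=1}^n\frac1jw_jk'w_j^*$, we find
\[
|\rho(k)-\rho(k')|\le L\,\|S_n\psi\|,\qquad\text{where}\quad
S_n\psi:=\frac1{H_n}\sum_{j=1}^n\frac1j\,\psi\circ\theta_{-\log j}.
\]
The maps $\phi\mapsto\phi\circ\theta_{-s}$ form a strongly continuous group of isometries of
$Z(\cN)_*$, and $\psi$ vanishes on the fixed point algebra $Z(\cN)^\theta=Z(\cM)$. By the Hahn--Banach
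theorem, $\psi$ is in the closure of the range of the generator. The smooth vectors form a core, so
$\psi$ is a norm limit of functionals $\dot\phi(0)$, where $\phi(s):=\phi\circ\theta_{-s}$ is a smooth
orbit. Such an orbit has bounded derivatives, and
\[
\tfrac1j\,\dot\phi(0)\circ\theta_{-\log j}=\tfrac1j\,\dot\phi(\log j)
=\phi(\log(j+1))-\phi(\log j)+O(j^{-2}).
\]
Hence $\|S_n\dot\phi(0)\|=O(1/H_n)\to0$. As the $S_n$ are contractions, $\|S_n\psi\|\to0$, and so
$\rho(k)=\rho(k')$.
\end{proof}

\end{document}
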